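\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{proof}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Fp}{\mathsf{F}_{\!p}}
\newcommand{\Fpe}{\mathsf{F}_{\!p}^{\eta}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\gen}{\sqsubseteq}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\letin}[3]{\mathit{let}\ #1=#2\ \mathit{in}\ #3}
\newcommand{\newin}[2]{\mathit{new}\ #1\ \mathit{in}\ #2}
\newcommand{\ov}[1]{\overline{#1}}

\title{Undecidability of type inference for a predicative higher-rank lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  We prove that typability of pure lambda terms is undecidable in
  predicative System~F, where quantifiers may occur anywhere in a type
  but are only instantiated by quantifier-free types. The same holds
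  after adding the subtyping relation used by higher-rank type
  checkers. Both facts follow from one reduction from
  semi-unification. A solvable instance gives a term with a predicative
  typing of rank~3. An unsolvable instance gives a term that has no
  typing with predicative subtyping, and none even in full System~F.
  Typability is therefore undecidable in all intermediate systems,
  including every positive level of Leivant's stratified hierarchy.
  The rank is optimal.
\end{abstract}

\section{Introduction}

The limits of polymorphic type inference have been studied for a long
time. Damas and Milner~\cite{DM82} gave a complete algorithm for ML, but
their types have quantifiers only at the outside. Typability remains
decidable for rank~2~\cite{KT92,KW94}. Wells~\cite{Wel99} proved it
undecidable for System~F, and the same holds for the fragments of rank
at least~3~\cite{KW94}, but these systems are impredicative. Meanwhile,
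a standard approach to higher-rank polymorphism in programming languages
is \emph{predicative}: a quantifier may only be instantiated by a type
without quantifiers~\cite{OL96,PVWS07,Rem05,DK13}. The algorithms for
these languages rely on type annotations. To our knowledge, it has
remained open whether the predicative systems admit complete inference
without annotations.

In this paper, we show that they do not. We consider predicative
System~F, written $\Fp$, and its extension $\Fpe$ by the predicative part
of Mitchell's containment relation~\cite{Mit88,Rem05}. From an instance
$I$ of semi-unification we compute a closed lambda term $M_I$. If $I$ is
solvable, then $M_I$ has a typing of rank~3 in $\Fp$. If $I$ is not
solvable, then $M_I$ is typable neither in $\Fpe$ nor in System~F.

The terms we consider carry no type information at all.
Pfenning~\cite{Pfe93} proved undecidability for a predicative system
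with partially annotated terms. Fujita and Schubert~\cite{FS12} proved
it for the stratified systems of Leivant~\cite{Lei91} in the
``type-free'' style, where a term marks the places at which quantifiers
are introduced and eliminated. Their theorem is sometimes quoted for
pure terms (see for example~\cite{PT21}). However, erasing the marks can
make an untypable term typable, so that case needs a separate argument.
For containment, Wells~\cite{Wel96} proved undecidability in the
impredicative system, where the subtyping relation is itself
undecidable. By contrast, the predicative subtyping of~\cite{OL96} is
decidable.

The first difficulty is to make a polymorphic type depend on itself.
Such a dependency is what connects semi-unification to polymorphic
recursion~\cite{Hen93,KTU93b}. Wells obtains it from a variable of type
$\forall\gamma.(\gamma\to\gamma)\to\beta$, by instantiating $\gamma$ with
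a polymorphic type, which predicativity forbids. We instead apply a
function to its own result, and we make sure that both calls expect the
same type of argument.

A second difficulty is that a bound variable may be given any type,
such as $\forall\alpha.\alpha$, and then its uses impose no constraints.
The idea of controlling type assumptions by self-application is due to
Wells~\cite{Wel99}. Dudenhefner~\cite{Dud21} simplified his proof by
observing that it is enough to control \emph{some} derivation. We use
both ideas, together with Wells's method of extracting a solution by
erasing quantifiers. The new ingredient is a binder which is typable
predicatively, and whose variable can be assumed monomorphic in any
typing, whether impredicative or with containment.

We proceed as follows. Section~\ref{sec:lang} describes the type systems
and their inversion properties. Section~\ref{sec:rigid} introduces rigid
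types and analyzes self-application. Section~\ref{sec:red} defines the
reduction and proves it sound and complete.

\section{The language}
\label{sec:lang}

We work with three type assignment systems, $\F$, $\Fp$ and $\Fpe$. They
have the same types, terms and typing rules, and differ only in their
subtyping relations.

\subsection{The type system}

Types are given by $A,B ::= \alpha \mid A\to B \mid \forall\alpha.A$, up
to renaming of bound variables. A \emph{monotype} $\tau$ is a type
without quantifiers. A type is \emph{unquantified} if it does not begin
with a quantifier. We write $\ov\alpha$ for a list of variables, and
$\dom$ and $\cod$ for the two sides of an arrow type.

We identify $\forall\alpha.A$ with $A$ when $\alpha\notin\FV(A)$, so that
types are written without vacuous quantifiers. This convention does not
affect our result: deleting vacuous quantifiers maps derivations to
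derivations, and the typings that we construct do not use the
identification.

We write $A\theta$ for the result of a substitution $\theta$, and
$\theta\theta'$ for $\theta$ followed by $\theta'$. In $\F$, every
substitution is \emph{admissible}. In $\Fp$ and $\Fpe$, a substitution is
admissible if its values are monotypes. The \emph{subtyping} relation
$\leq$ of $\F$ and of $\Fp$ is the least preorder closed under the rules
\[
\infer[(\mathit{inst}),]{\forall\alpha.A\leq A[B/\alpha]}
  {[B/\alpha]\text{ admissible}}
\qquad
\infer[(\forall).]{\forall\alpha.A\leq\forall\alpha.B}{A\leq B}
\]
The relation of $\Fpe$ is also closed under
\[
\infer[(\to),]{A\to B\leq A'\to B'}{A'\leq A & B\leq B'}
\qquad
\infer[(\mathit{dist}).]
  {\forall\alpha.(A\to B)\leq(\forall\alpha.A)\to(\forall\alpha.B)}{}
\]
It contains the subsumption relations of~\cite{OL96} and~\cite{PVWS07}.

We need one more relation. Let $\forall A$ be the universal closure of
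$A$, and write $A\gen B$ if $\forall A\leq B$. This is a preorder,
because $\forall A\leq B$ implies $\forall A\leq\forall B$ by rule
$(\forall)$. It contains $\leq$, and we have $A\gen\forall\alpha.A$ and
$A\gen A\theta$ for admissible $\theta$.

\subsection{Terms and typing judgments}

Terms are given by $M,N ::= x\mid\lambda x.M\mid MN$. We abbreviate
$(\lambda x.N)M$ by $\letin{x}{M}{N}$, and by $M\seq N$ if $x$ is not
free in $N$. The operator ``$;$'' associates to the right. The typing
rules are in Table~\ref{tab:rules}. For $\F$ and $\Fp$ they derive the
same judgments as the usual Curry-style rules. A term is \emph{typable
in $\Gamma$} if $\Gamma\vdash M:A$ for some $A$.

\begin{table}[t]
\[
\begin{array}{c}
\infer[(\mathit{ax})]{\Gamma,x:A\vdash x:A}{}
\qquad
\infer[(\lambda)]{\Gamma\vdash\lambda x.M:A\to B}{\Gamma,x:A\vdash M:B}
\\[2ex]
\infer[(\mathit{app})]{\Gamma\vdash MN:B}
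  {\Gamma\vdash M:A\to B & \Gamma\vdash N:A}
\\[2ex]
\infer[(\mathit{gen})]{\Gamma\vdash M:\forall\alpha.A}
  {\Gamma\vdash M:A & \alpha\notin\FV(\Gamma)}
\qquad
\infer[(\mathit{sub})]{\Gamma\vdash M:B}{\Gamma\vdash M:A & A\leq B}
\end{array}
\]
\caption{Typing rules}
\label{tab:rules}
\end{table}

The types of \emph{rank} $0$ are the monotypes. The types of rank $k+1$
form the least set that contains those of rank $k$, is closed under
$\forall$, and contains $A\to B$ whenever $A$ has rank $k$ and $B$ has
rank $k+1$. A typing derivation has rank $k+1$ if its assumptions have
rank $k$ and its derived types have rank $k+1$.

The next two lemmas are standard, and follow by induction on
derivations.

\begin{lemma}\label{lem:struct}
  Let $\theta$ be admissible. If $A\leq B$, then $A\theta\leq B\theta$,
  by a derivation of no greater height. If $\Gamma\vdash M:A$, then
  $\Gamma\theta\vdash M:A\theta$. A judgment remains valid if unused
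  assumptions are removed, or if an assumption $x:A$ is replaced by
  $x:A'$ with $A'\leq A$. \qed
\end{lemma}

We call the last operation \emph{narrowing}.

\begin{lemma}[Generation]\label{lem:gen}
  \begin{enumerate}
  \item[(a)] If $\Gamma\vdash x:B$, then $\Gamma(x)\leq B$.
  \item[(b)] If $\Gamma\vdash\lambda x.M:B$, then $\Gamma,x:U\vdash M:V$
    and $\forall\ov\alpha.(U\to V)\leq B$, for some $U,V$ and some
    $\ov\alpha$ not free in $\Gamma$.
  \item[(c)] If $\Gamma\vdash MN:B$, then $\Gamma\vdash M:U\to V$,
    $\Gamma\vdash N:U$ and $\forall\ov\alpha.V\leq B$, for some $U,V$ and
    some $\ov\alpha$ not free in $\Gamma$. In particular $V\gen B$. \qed
  \end{enumerate}
\end{lemma}

\subsection{Inversion of subtyping}

\begin{lemma}\label{lem:Fsub}
  In $\F$, suppose that $A=\forall\ov\alpha.A_0\leq B$, with $A_0$
  unquantified. Then $B=\forall\ov\beta.A_0\theta$, for some $\theta$
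  with domain $\ov\alpha$ and some $\ov\beta$ not free in $A$.
\end{lemma}

\begin{proof}
  The relation between $A$ and $B$ stated in the conclusion is reflexive,
  contains $(\mathit{inst})$, and is closed under $(\forall)$. It is also
  transitive. Indeed, either $A=\forall\alpha.\alpha$, which is related
  to every type, or $A_0\theta$ is unquantified and the substitutions
  compose. \qed
\end{proof}

\begin{lemma}[Inversion]\label{lem:inv}
  In $\F$ and in $\Fpe$, suppose that
  $\forall\ov\alpha.(U\to V)\leq U'\to V'$. Then there are an admissible
  $\theta$ with domain $\ov\alpha$, and variables $\ov\beta$ outside any
  given finite set, such that
  \[
  U'\leq\forall\ov\beta.U\theta
  \qquad\text{and}\qquad
  \forall\ov\beta.V\theta\leq V'.
  \]
  In particular, $U'\leq U\theta$ and $V\theta\gen V'$.
\end{lemma}

\begin{proof}
  In $\F$, Lemma~\ref{lem:Fsub} gives $U'=U\theta$ and $V'=V\theta$.
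  Consider $\Fpe$. Say that a pair $(U',V')$ \emph{fits} a type $A$ if
  instantiating all leading quantifiers of $A$ by suitable monotypes
  yields an arrow $C\to D$, with $U'\leq\forall\ov\beta.C$ and
  $\forall\ov\beta.D\leq V'$ for some $\ov\beta$ not free in $A$. Such
  $\ov\beta$ can be renamed at will. Since $(U',V')$ fits $U'\to V'$, it
  suffices to show that if $A\leq B$, then every pair that fits $B$ also
  fits $A$. We use induction on the height of the derivation.

  Reflexivity and transitivity are immediate. For $(\mathit{inst})$, an
  instance of $B$ is an instance of $A$, and $\FV(A)\subseteq\FV(B)$. In
  the cases $(\to)$ and $(\mathit{dist})$ the type $B$ is an arrow, so
  fitting $B$ means that $U'\leq\dom B$ and $\cod B\leq V'$. For $(\to)$
  we then take $\ov\beta$ empty. For $(\mathit{dist})$ we instantiate
  $\alpha$ by itself and take $\ov\beta=\alpha$.

  For $(\forall)$, let $A=\forall\gamma.A'$ and $B=\forall\gamma.B'$ with
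  $A'\leq B'$. Suppose that $(U',V')$ fits $B$ by means of $C\to D$ and
  $\ov\beta$, where $\gamma$ is instantiated by $\tau$. We may take
  $\ov\beta$ not free in $A$. The pair $(C,D)$ fits $B'[\tau/\gamma]$. By
  Lemma~\ref{lem:struct} and the induction hypothesis it fits
  $A'[\tau/\gamma]$, say by means of $C'\to D'$ and $\ov{\beta'}$. Then
  $U'\leq\forall\ov\beta\,\ov{\beta'}.C'$ and
  $\forall\ov\beta\,\ov{\beta'}.D'\leq V'$, so $(U',V')$ fits $A$. \qed
\end{proof}

\begin{lemma}\label{lem:use}
  The following hold in $\F$ and in $\Fpe$.
  \begin{enumerate}
  \item[(a)] If $\Gamma\vdash\lambda x.M:U\to V$, then
    $\Gamma,x:U\vdash M:V$.
  \item[(b)] If $\Gamma(f)=\forall\ov\alpha.(U\to V)$ and
    $\Gamma\vdash fN:B$, then $\Gamma\vdash N:U\theta$ and
    $V\theta\gen B$, for some admissible $\theta$ with domain
    $\ov\alpha$.
  \item[(c)] If $\Gamma\vdash M\seq N:B$, then $M$ is typable in $\Gamma$
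    and $\Gamma\vdash N:B$.
  \item[(d)] If $\letin{f}{\lambda x.M}{N}$ is typable in $\Gamma$, then
    there are $U,V$, and $\ov\alpha$ not free in $\Gamma$, such that
    $\Gamma,x:U\vdash M:V$ and $N$ is typable in
    $\Gamma,f:\forall\ov\alpha.(U\to V)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), Lemmas~\ref{lem:gen} and~\ref{lem:inv} give
  $\Gamma,x:U_0\vdash M:V_0$ with $U\leq U_0\theta$ and
  $\forall\ov\beta.V_0\theta\leq V$. Here $\Gamma\theta=\Gamma$, and
  $\ov\beta$ is not free in $\Gamma$ or $U$. Apply $\theta$, narrow $x$ to
  $U$, and use $(\mathit{gen})$ and $(\mathit{sub})$. Part (b) follows
  directly from the same two lemmas. For (c) and (d), apply
  Lemma~\ref{lem:gen}(c) and part (a) to the redex. In (c), remove the
  unused assumption and use $(\mathit{gen})$ and $(\mathit{sub})$. In (d),
  apply Lemma~\ref{lem:gen}(b) to $\lambda x.M$ and narrow $f$. \qed
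\end{proof}

\section{Rigid types}
\label{sec:rigid}

We want variables that behave as they do in the simply typed lambda
calculus, so that applying one to another forces an equation between
types. In $\F$ it is enough that their types have no leading quantifier.
In $\Fpe$ subtyping reaches under arrows, and we must exclude all
quantifiers.

\begin{definition}\rm
  In $\F$, a type is \emph{rigid} if it is unquantified. In $\Fpe$, a type
  is rigid if it is a monotype. A \emph{rigid arrow} is a rigid type of
  the form $A\to B$.
\end{definition}

Rigid arrows are closed under admissible substitutions. The other facts
that we need are the same in both systems.

\begin{proposition}\label{prop:rigid}
  In $\F$ and in $\Fpe$, the following hold for all rigid types $R,R'$ and
  all admissible $\theta$.
  \begin{enumerate}
  \item[(R1)] If $R\leq U\to V$, then $R$ is an arrow.
  \item[(R2)] Let $C$ be the domain or the codomain of a rigid arrow. If
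    $A\leq C$, then $\FV(A)\subseteq\FV(C)$. If $R\leq C$, then $R=C$.
  \item[(R3)] If $R\leq A\theta$, then $A$ has a rigid subtype.
  \item[(R4)] If $R\gen R'$, then $R'$ is a substitution instance of $R$.
  \item[(R5)] If $X\leq X'$ and $\forall\ov\alpha.(X\to X')\leq X\theta$,
    where $\theta$ has domain $\ov\alpha$, then $X$ has a rigid subtype.
  \end{enumerate}
\end{proposition}

Property (R5) is the main one. It concerns a function that returns its
argument and can be applied to itself, and says that such a function can
be assumed to use its argument monomorphically. We prove the proposition
separately for the two systems.

\subsection{Rigid types in System F}

By Lemma~\ref{lem:Fsub}, $A\leq B$ implies $\FV(A)\subseteq\FV(B)$, and a
rigid type has no supertype other than itself. This gives (R1) and (R2).
It also gives (R3), because $A$ is unquantified if $A\theta$ is. Property
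(R4) is Lemma~\ref{lem:Fsub} applied to $\forall R\leq R'$. Property (R5)
follows from the next lemma.

\begin{lemma}\label{lem:selfF}
  Under the hypotheses of (R5) in $\F$, the type $X$ is unquantified.
\end{lemma}

\begin{proof}
  Suppose that $X=\forall\ov\beta.X_0$, where $X_0$ is unquantified and
  $\ov\beta$ is a non-empty list of fresh variables, all occurring in
  $X_0$. By Lemma~\ref{lem:Fsub}, $X\theta$ has the form
  $\forall\ov\gamma.(X\theta'\to X'\theta')$, with $\theta'$ of domain
  $\ov\alpha$. Hence $X$ is not $\forall\beta.\beta$, and so
  $X_0=X_1\to X_2$. After renaming $\ov\gamma$ to $\ov\beta$ in $\theta'$,
  we have
  \begin{equation}\label{eq:halves}
    X_1\theta=X\theta',\qquad X_2\theta=X'\theta'.
  \end{equation}

  We claim that some variable of $\ov\beta$ occurs in $X_1$. Suppose not.
  By~\eqref{eq:halves}, none of $\ov\beta$ is then free in $X\theta'$. Let
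  $d$ be the least depth of an occurrence of a variable of $\ov\beta$ in
  $X_0$, where the depth is the number of arrows above the occurrence.
  Apply Lemma~\ref{lem:Fsub} to $X\leq X'$. It shows that, up to leading
  quantifiers, $X'\theta'$ is obtained from $X_0$ by replacing each free
  variable $\alpha$ of $X$ by $\alpha\theta'$, and each variable of
  $\ov\beta$ by some type. These $\alpha\theta'$ are parts of $X\theta'$,
  so none of $\ov\beta$ is free in them. Thus all free occurrences of
  $\ov\beta$ in $X'\theta'=X_2\theta$ have depth at least $d$. But then
  all occurrences of $\ov\beta$ in $X_0$ have depth at least $d+1$, which
  contradicts the choice of $d$.

  For a type $A$, let $A^{(0)}=A$, and let $A^{(n+1)}=C$ if $A^{(n)}$ has
  the form $\forall\ov\delta.(C\to D)$. Say that $A$ is \emph{linked at
  $n$} if, in this situation, some variable of $\ov\delta$ occurs in $C$.
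  The claim says that $X$ is linked at $0$.

  Suppose that $X$ is linked at $n$. Then so is $X\theta'$. Since
  $(X\theta)^{(1)}=X\theta'$ by~\eqref{eq:halves}, the type $X\theta$ is
  linked at $n+1$. Now $X^{(n+1)}$ contains a variable bound further out
  in $X$, so it is not a variable that $\theta$ replaces. Therefore the
  leading quantifiers and the outermost arrow of
  $(X\theta)^{(n+1)}=X^{(n+1)}\theta$ already belong to $X^{(n+1)}$. As
  substitution creates no occurrences of variables bound in $X$, it
  follows that $X$ is linked at $n+1$. So $X$ is linked at every $n$,
  which is impossible for a finite type. \qed
\end{proof}

\subsection{Rigid types under predicative containment}

We now work in $\Fpe$. To each type $A$ we assign two sets of monotypes,
by recursion on the number of quantifiers and then on the size. The
arrow acts on sets elementwise, and $\tau$ ranges over monotypes.
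\[
\begin{array}{rcl@{\qquad}rcl}
  \Up(\alpha)&=&\{\alpha\}, & \Low(\alpha)&=&\{\alpha\},\\
  \Up(A\to B)&=&\Low(A)\to\Up(B), & \Low(A\to B)&=&\Up(A)\to\Low(B),\\
  \Up(\forall\alpha.A)&=&\bigcup_\tau\Up(A[\tau/\alpha]), &
  \Low(\forall\alpha.A)&=&\bigcap_\tau\Low(A[\tau/\alpha]).
\end{array}
\]
Note that $\Up(\tau)=\Low(\tau)=\{\tau\}$. A quantifier is
\emph{positive} in a type if it lies to the left of an even number of
arrows, and \emph{negative} otherwise.

\begin{lemma}\label{lem:uplow}
  \begin{enumerate}
  \item[(a)] If $A\leq B$, then $\Up(B)\subseteq\Up(A)$ and
    $\Low(A)\subseteq\Low(B)$.
  \item[(b)] Suppose that a monotype $\tau$ occurs in $A$, with none of
    its variables bound. Then it occurs in every element of
    $\Up(A)\cup\Low(A)$, at the same position in the tree of arrows.
  \item[(c)] A type has a monotype below it if and only if it has no
    positive quantifier. It has a monotype above it if and only if it has
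    no negative quantifier.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (a) is by induction on the height of the derivation, using
  Lemma~\ref{lem:struct} for rule $(\forall)$. For $(\mathit{dist})$,
  write $A_\tau$ for $A[\tau/\alpha]$. The two required inclusions are
  \[
  \begin{array}{rcl}
  \bigl(\bigcap_\tau\Low(A_\tau)\bigr)\to\bigl(\bigcup_\tau\Up(B_\tau)\bigr)
  &\subseteq&\bigcup_\tau\bigl(\Low(A_\tau)\to\Up(B_\tau)\bigr),\\[1ex]
  \bigcap_\tau\bigl(\Up(A_\tau)\to\Low(B_\tau)\bigr)
  &\subseteq&
  \bigl(\bigcup_\tau\Up(A_\tau)\bigr)\to\bigl(\bigcap_\tau\Low(B_\tau)\bigr),
  \end{array}
  \]
  and both are evident. The other rules are immediate. Part (b) follows by
  induction along the definition.

  For (c), let $A^\circ$ be $A$ with its quantifiers deleted. A
  simultaneous induction shows that $A^\circ\leq A$ if $A$ has no positive
  quantifier, and that $A\leq A^\circ$ if it has no negative one.
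  Conversely, if $\alpha\in\FV(A)$, then the sets $\Low(A_\tau)$ are
  pairwise disjoint by (b), so $\Low(\forall\alpha.A)$ is empty. It
  follows by induction that $\Low(A)$ is empty if $A$ has a positive
  quantifier, and that $\Up(A)$ is empty if $A$ has a negative one. We
  conclude by (a). \qed
\end{proof}

For (R1), we have $R\in\Low(U\to V)$, so $R$ is an arrow. For (R2), the
type $C$ is a monotype, so $A\leq C$ implies $C\in\Up(A)$. We then use (b)
for the first statement and $\Up(R)=\{R\}$ for the second. Property (R3)
follows from (c), since $A$ and $A\theta$ have the same quantifiers. For
(R4), we have $R'\in\Up(\forall R)$, which is the set of monotype
instances of $R$. Property (R5) follows from (c) and the next lemma.

\begin{lemma}\label{lem:selfeta}
  Under the hypotheses of (R5) in $\Fpe$, the type $X$ has no positive
  quantifier.
\end{lemma}

\begin{proof}
  Define $\nu(\alpha)=0$ and $\nu(\forall\alpha.A)=\nu(A)$. Define
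  $\nu(A\to B)=0$ if $A\to B$ has no negative quantifier, and
  $\nu(A\to B)=\nu(B)+1$ otherwise. Then $\nu(A)=0$ exactly when $A$ has no
  negative quantifier, and $\nu$ is invariant under admissible
  substitutions.

  We show that $A\leq B$ implies $\nu(A)\leq\nu(B)$, by induction on
  $\nu(B)$. If $\nu(B)=0$, then $B$, and hence $A$, has a monotype above
  it, so $\nu(A)=0$. Now let $\nu(B)>0$. We may assume that $\nu(A)>0$. Then
  $A=\forall\ov\gamma.(U\to V)$ and
  $B=\forall\ov\delta.(U'\to V')\leq U'\to V'$. Lemma~\ref{lem:inv} gives
  $\forall\ov\beta.V\varphi\leq V'$ for some admissible $\varphi$. By the
  induction hypothesis $\nu(V)\leq\nu(V')$, so
  $\nu(A)=\nu(V)+1\leq\nu(V')+1=\nu(B)$.

  The hypotheses of (R5) now give
  $\nu(X\to X')\leq\nu(X\theta)=\nu(X)\leq\nu(X')$. Thus $\nu(X\to X')$
  cannot equal $\nu(X')+1$, and must be $0$. So $X\to X'$ has no negative
  quantifier, and $X$ has no positive one. \qed
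\end{proof}

This completes the proof of Proposition~\ref{prop:rigid}.

\section{The reduction}
\label{sec:red}

\subsection{Semi-unification}

The \emph{semi-unification problem} asks, given pairs of monotypes
$(\sigma_i,\tau_i)$ for $1\leq i\leq n$, whether there are monotype
substitutions $S,S_1,\ldots,S_n$ with $\sigma_iSS_i=\tau_iS$ for all $i$.

\begin{theorem}[\cite{KTU93a,Dud23}]\label{the:su}
  Semi-unification is undecidable. Moreover, the halting problem
  many-one reduces to it. \qed
\end{theorem}

We may assume that all $\sigma_i$ are equal. To see this, let
$s=\sigma_1\to\cdots\to\sigma_n$, and let $s_i$ be the type of the same
form with $\tau_i$ in the $i$-th place and fresh variables in the other
places. Then the pairs $(s,s_i)$ have a solution if and only if the pairs
$(\sigma_i,\tau_i)$ do. From now on, an \emph{instance} is a list
$I=(s;s_1,\ldots,s_n)$, and a \emph{solution} consists of monotype
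substitutions with $sSS_i=s_iS$ for all $i$.

\begin{lemma}\label{lem:arrows}
  A solvable instance has a solution in which $\alpha S$ is an arrow for
  every variable $\alpha$ of the instance.
\end{lemma}

\begin{proof}
  Given a solution, let $T$ send each variable $\alpha$ involved in it to
  $\alpha'\to\alpha''$, where the new variables are all distinct. Each
  $\alpha S_iT$ is an arrow, so we can define $S_i'$ by
  $(\alpha'\to\alpha'')S_i'=\alpha S_iT$. Then
  $sSTS_i'=sSS_iT=s_iST$, and $ST$ has the required form. \qed
\end{proof}

\subsection{Interpretation of an instance}

Fix an instance $I=(s;s_1,\ldots,s_n)$, and let $\mathcal E$ be the set
of all subexpressions of $s,s_1,\ldots,s_n$. For each $e\in\mathcal E$ we
take two term variables $p_e$ and $q_e$. Let $C_1,\ldots,C_l$ be a list of
the following \emph{constraint terms}:
\[
\begin{array}{l@{\qquad}l}
  q_e\,p_e & \text{for } e\in\mathcal E,\\
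  p_{e\to f}\,p_e \quad\text{and}\quad q_{e\to f}\,(\lambda z.p_f)
    & \text{for } (e\to f)\in\mathcal E,\\
  q_{s_i}\,u & \text{for } 1\leq i\leq n.
\end{array}
\]

\begin{definition}\rm
  We write $\newin{m}{N}$ for $k\,b\,(\lambda m.N)$, and
  $\newin{\ov p,\ov q}{N}$ for the result of binding all the $p_e$ and
  $q_e$ in this way, one after another. The closed term $M_I$ is defined
  in Table~\ref{tab:terms}.
\end{definition}

\begin{table}[t]
\[
\begin{array}{rcl}
  K &=& \lambda w.\lambda h.(w\,b\seq h\,w)\\[.5ex]
  N_I &=& \newin{\ov p,\ov q}{(C_1\seq\cdots\seq C_l\seq p_s)}\\[.5ex]
  L_I &=& \newin{r}{\bigl(\letin{g}{\lambda u.(r\,u\seq N_I)}{g\,(g\,b)}\bigr)}\\[.5ex]
  D_I &=& \letin{k}{K}{(k\,x\seq L_I)}\\[.5ex]
  M_I &=& \lambda b.\bigl(\letin{y}{\lambda x.(D_I\seq x)}{y\,y}\bigr)
\end{array}
\]
\caption{The term associated to an instance}
\label{tab:terms}
\end{table}

Informally, the parts have the following roles. The variable $b$ supplies
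dummy arguments. The self-application $y\,y$ makes $x$ rigid, and the call
$k\,x$ passes this property on to the parameter $w$ of $K$. As a result,
every variable bound by $\mathit{new}$ is rigid. The constraints make the
type of $p_e$ equal to $eS$ for some $S$, and they require each $s_iS$ to
be an instance of the type of $u$. Finally, $g\,(g\,b)$ feeds the result
$p_s$ back into $u$. The call $r\,u$ prevents the two occurrences of $g$
from giving different types to $u$.

\subsection{Soundness of the reduction}

In this subsection we work in $\F$ or in $\Fpe$, and we assume that $M_I$
is typable.

\begin{lemma}\label{lem:x}
  The term $D_I$ is typable in a context $\Gamma_0=(b:A,\ x:R_0)$ with
  $R_0$ rigid.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{lem:gen}(b) and~\ref{lem:use}(d), there are types $A$ and
  $Y=\forall\ov\alpha.(X\to X')$ such that $b:A,\ x:X\vdash D_I\seq x:X'$,
  and such that $y\,y$ is typable in $b:A,\ y:Y$. By
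  Lemma~\ref{lem:use}(c), the term $D_I$ is typable in $b:A,\ x:X$, and
  $X\leq X'$. Applying Lemma~\ref{lem:use}(b) to $y\,y$ gives
  $Y\leq X\theta$. By (R5) there is a rigid $R_0\leq X$, and we narrow $x$
  to it. \qed
\end{proof}

\begin{lemma}[Monomorphic binding]\label{lem:new}
  There is a context $\Gamma_1=(\Gamma_0,\ k:\kappa)$ in which $L_I$ is
  typable, and which has the following property. If $\Gamma$ extends
  $\Gamma_1$ and $\Gamma\vdash\newin{m}{N}:B$, then
  $\Gamma,m:R\vdash N:V$ for some rigid arrow $R$ and some $V\gen B$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:use}(d) and (c) to $D_I$. We obtain
  $\kappa=\forall\ov\alpha.(W\to E)$ such that $k\,x$ and $L_I$ are typable
  in $\Gamma_1$, and such that
  \[
  \Gamma_0,\ w:W\vdash\lambda h.(w\,b\seq h\,w):E.
  \]
  Lemma~\ref{lem:use}(b), applied to $k\,x$, shows that $R_0$ is below an
  admissible instance of $W$. By (R3) there is a rigid $W_0\leq W$, and we
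  narrow $w$ to $W_0$ in the displayed judgment. Lemmas~\ref{lem:gen}(b)
  and~\ref{lem:use}(c) then give types $H,Z$, and variables $\ov\delta$
  not free in $W_0$, such that
  \begin{equation}\label{eq:hw}
    \forall\ov\delta.(H\to Z)\leq E
    \qquad\text{and}\qquad
    w:W_0,\ h:H\vdash h\,w:Z.
  \end{equation}
  They also show that $w\,b$ is typable with $w:W_0$. So $W_0$ is a rigid
  arrow, by Lemma~\ref{lem:gen} and (R1).

  Now let $\Gamma\vdash k\,b\,(\lambda m.N):B$. Applying
  Lemma~\ref{lem:gen} to the two applications, we find
  \[
  \Gamma\vdash\lambda m.N:H',\qquad
  \kappa\leq U'\to V',\qquad
  \forall\ov\gamma.V'\leq H'\to Z',\qquad
  Z'\gen B.
  \]
  By Lemma~\ref{lem:inv}, $\forall\ov\beta.E\theta\leq V'$ for some
  admissible $\theta$. We may rename $\ov\delta$ in~\eqref{eq:hw} so that
  it is fresh for $\theta$, and then
  $\forall\ov\gamma\,\ov\beta\,\ov\delta.(H\theta\to Z\theta)\leq H'\to Z'$.
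  A second use of Lemma~\ref{lem:inv} gives an admissible
  $\varphi=\theta\theta'$ with $H'\leq H\varphi$ and $Z\varphi\gen Z'$.

  Let $R=W_0\varphi$, which is a rigid arrow. By~\eqref{eq:hw} we have
  $w:R,\ h:H\varphi\vdash h\,w:Z\varphi$. So there are $U,V$ with
  $H\varphi\leq U\to V$, $R\leq U$ and $V\gen Z\varphi$. Hence
  $\Gamma\vdash\lambda m.N:U\to V$. Lemma~\ref{lem:use}(a) and narrowing
  give $\Gamma,m:R\vdash N:V$, and $V\gen Z\varphi\gen Z'\gen B$. \qed
\end{proof}

\begin{theorem}\label{the:sound}
  If $M_I$ is typable in $\F$ or in $\Fpe$, then $I$ is solvable.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:new} to $L_I$, followed by Lemma~\ref{lem:use}(d).
  We obtain a context $\Gamma_2=(\Gamma_1,\ r:R)$ with $R$ a rigid arrow,
  and a type $G=\forall\ov\alpha.(U\to V)$ with $\ov\alpha$ not free in
  $\Gamma_2$. The term $g\,(g\,b)$ is typable in $\Gamma_2,\ g:G$, and
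  \[
  \Gamma_2,\ u:U\vdash r\,u\seq N_I:V.
  \]
  Since $r\,u$ is typable, Lemma~\ref{lem:use}(b) gives $U\leq\dom R$. By
  (R2), $\FV(U)\subseteq\FV(\Gamma_2)$, so no variable of $\ov\alpha$ is
  free in $U$. Therefore Lemma~\ref{lem:use}(b), applied to the outer call
  in $g\,(g\,b)$, shows that $g\,b$ has type $U$. Applied to the inner
  call, it gives $V\theta\gen U$ for some admissible $\theta$. Thus
  $V\gen U$.

  We also have $\Gamma_2,\ u:U\vdash N_I:V$. Using Lemma~\ref{lem:new}
  repeatedly, and then Lemma~\ref{lem:use}(c), we extend this context by
  assumptions $p_e:P_e$ and $q_e:Q_e$, all of them rigid arrows. In the
  extended context every constraint term is typable, and $p_s$ has a type
  $V''\gen V$. It follows that
  \begin{equation}\label{eq:loop}
    P_s\gen U.
  \end{equation}

  We now read off the constraints, using Lemma~\ref{lem:use}(b) and (R2).
  The term $q_e\,p_e$ gives $\dom Q_e=P_e$, and the term
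  $p_{e\to f}\,p_e$ gives $\dom P_{e\to f}=P_e$. The term
  $q_{e\to f}\,(\lambda z.p_f)$ shows that $\lambda z.p_f$ has type
  $P_{e\to f}$. By Lemma~\ref{lem:use}(a) we get
  $P_f\leq\cod P_{e\to f}$, and these two types are equal by (R2). Hence
  $P_{e\to f}=P_e\to P_f$. If $\Phi$ maps each variable $\alpha$ of $I$ to
  $P_\alpha$, then $P_e=e\Phi$ for all $e\in\mathcal E$.

  The term $q_{s_i}\,u$ gives $U\leq P_{s_i}$. Together
  with~\eqref{eq:loop}, this yields $s\Phi\gen s_i\Phi$. By (R4), there
  are substitutions $\Phi_i$, with domain $\FV(s\Phi)$, such that
  $s\Phi\Phi_i=s_i\Phi$.

  In $\F$, the values of $\Phi$ and $\Phi_i$ may contain quantifiers. Fix a
  fresh variable $\bullet$, and let $|A|$ be the monotype obtained from $A$
  by deleting the quantifiers and replacing all bound variables by
  $\bullet$. Extend $|{-}|$ to substitutions pointwise. Then
  $|A\theta|=|A|\,|\theta|$ whenever $\bullet$ is not in the domain of
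  $\theta$. So $s\,|\Phi|\,|\Phi_i|=s_i\,|\Phi|$ for all $i$, and $I$ is
  solvable. \qed
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{the:complete}
  If $I$ is solvable, then $M_I$ has a typing derivation of rank~3 in
  $\Fp$.
\end{theorem}

\begin{proof}
  Take a solution $S,S_1,\ldots,S_n$ as in Lemma~\ref{lem:arrows}, and a
  fresh type variable $o$. Let $U$ be the universal closure of $sS$, and
  let $\tau_0$ be $sS$ with every variable replaced by $o$. We make the
  following assumptions:
  \[
  \begin{array}{l}
    b:\forall\alpha.\alpha,\qquad x:o\to o,\qquad
    y:\forall o.(o\to o)\to(o\to o),\\[.5ex]
    k:\forall\alpha\beta\gamma.
      (\alpha\to\beta)\to((\alpha\to\beta)\to\gamma)\to\gamma,\\[.5ex]
    r:\tau_0\to o,\qquad g:U\to U,\qquad u:U,\qquad
    p_e:eS,\qquad q_e:eS\to o.
  \end{array}
  \]
  The term $K$ has the type assumed for $k$. Consequently, if $N$ has a
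  monotype $\tau$ when $m$ has an arrow monotype, then $\newin{m}{N}$ has
  type $\tau$. The types of $r$, $p_e$ and $q_e$ are all arrow monotypes.

  Every constraint term has a monotype. In $q_{e\to f}\,(\lambda z.p_f)$ we
  give $z$ the type $eS$, and in $q_{s_i}\,u$ we instantiate $U$ to
  $sSS_i=s_iS$. The term $r\,u$ is typed by instantiating $U$ to $\tau_0$.
  Thus $r\,u\seq N_I$ has type $sS$. At this point the assumptions $p_e$
  and $q_e$ have been discharged, and $o$ is the only free type variable
  of the context. So $(\mathit{gen})$ gives the type $U$, and
  $\lambda u.(r\,u\seq N_I)$ has type $U\to U$.

  The variable $b$ has type $sS$ by instantiation, and hence type $U$ by
  generalization. So $g\,(g\,b)$ has type $U$, which we instantiate to
  $\tau_0$. It follows that $L_I$ has type $\tau_0$. The term $k\,x$ is
  typed by taking $\alpha=\beta=\gamma=o$, so $D_I$ also has type
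  $\tau_0$. Then $\lambda x.(D_I\seq x)$ has the type assumed for $y$.
  Finally, $y\,y$ is typed by instantiating $o$ with $o\to o$ in the
  function and with $o$ in the argument.

  All instantiations are by monotypes. The assumption for $g$ has rank~2,
  and all other assumptions have rank~1. All derived types have rank~3.
  \qed
\end{proof}

\begin{theorem}\label{the:main}
  Let $\mathcal T$ be a set of closed lambda terms. Suppose that
  $\mathcal T$ contains every closed term with a typing of rank~3 in $\Fp$,
  and that each member of $\mathcal T$ is typable in $\F$ or in $\Fpe$.
  Then the halting problem many-one reduces to $\mathcal T$.
\end{theorem}

\begin{proof}
  The map $I\mapsto M_I$ is computable. By Theorems~\ref{the:sound}
  and~\ref{the:complete}, $M_I\in\mathcal T$ if and only if $I$ is
  solvable. Now apply Theorem~\ref{the:su}. \qed
\end{proof}

\begin{corollary}\label{cor:main}
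  Typability of closed terms is undecidable, and complete for the
  recursively enumerable sets, in each of the following systems:
  \begin{enumerate}
  \item $\Fp$, $\Fpe$ and $\F$, and their fragments of rank $k$ for every
    $k\geq 3$;
  \item Leivant's finitely stratified system in Curry style, and each of
    its levels $k\geq 1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Each system has a recursively enumerable set of derivations, so it
  suffices to check the hypotheses of Theorem~\ref{the:main}. This is
  clear for the first item. In the stratified system, type variables carry
  levels, and a variable may only be instantiated by types of at most its
  level. A derivation of $\Fp$ becomes one of level~1 when all variables
  are given level~0. Forgetting the levels turns any stratified derivation
  into one of $\F$. \qed
\end{proof}

\begin{remark}
  The rank in Theorem~\ref{the:main} cannot be lowered, since typability in
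  the rank~2 fragment of $\F$ is decidable~\cite{KT92,KW94}.
\end{remark}

\section{Towards complete inference for higher-rank languages}

Our result concerns programs without annotations, and is consistent with
the completeness theorems of~\cite{OL96,PVWS07,DK13}, whose declarative
systems restrict where polymorphic types may be guessed. It shows that
some restriction of this kind is necessary. This is so whether subsumption
is shallow, as in $\Fp$, or deep, as in $\Fpe$, or anything in between.

The terms $M_I$ also show how little has to be missing. In the typing of
Theorem~\ref{the:complete}, the types of $b$, $y$ and $k$ do not depend on
$I$. The only other polymorphic assumptions are those for $g$ and its
parameter $u$, and the first determines the second. Thus it is already
undecidable whether a single missing signature of rank~2 can be filled in.
In particular, the size of the smallest such signature is not bounded by
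any computable function of the program.

The reduction needs an assumption of rank~2, and therefore says nothing
about derivations of rank~2 in $\Fpe$. We do not know whether typability
is decidable in that fragment.

\section{Conclusion}

We have given a reduction from semi-unification to the typability of pure
lambda terms. It uses self-application to obtain a monomorphic binder, and
a function applied to its own result in place of an impredicative
instantiation. The reduction is complete for predicative typings of
rank~3, and it is sound both for System~F and for predicative containment.
Type inference is therefore undecidable for predicative higher-rank
polymorphism, with or without subtyping.

\begin{thebibliography}{10}

\bibitem{DM82}
Damas, L., Milner, R.:
\newblock Principal type-schemes for functional programs.
\newblock In: Proceedings of POPL'82. (1982) 207--212

\bibitem{Dud21}
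Dudenhefner, A.:
\newblock The undecidability of System F typability and type checking for
  reductionists.
\newblock In: Proceedings of LICS'21. (2021)

\bibitem{Dud23}
Dudenhefner, A.:
\newblock Constructive many-one reduction from the halting problem to
  semi-unification (extended version).
\newblock Logical Methods in Computer Science \textbf{19}(4) (2023)

\bibitem{DK13}
Dunfield, J., Krishnaswami, N.R.:
\newblock Complete and easy bidirectional typechecking for higher-rank
  polymorphism.
\newblock In: Proceedings of ICFP'13. (2013) 429--442

\bibitem{FS12}
Fujita, K., Schubert, A.:
\newblock The undecidability of type related problems in the type-free style
  System F with finitely stratified polymorphic types.
\newblock Information and Computation \textbf{218} (2012) 69--87

\bibitem{Hen93}
Henglein, F.:
\newblock Type inference with polymorphic recursion.
\newblock ACM Transactions on Programming Languages and Systems \textbf{15}
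  (1993) 253--289

\bibitem{KT92}
Kfoury, A.J., Tiuryn, J.:
\newblock Type reconstruction in finite rank fragments of the second-order
  $\lambda$-calculus.
\newblock Information and Computation \textbf{98} (1992) 228--257

\bibitem{KTU93a}
Kfoury, A.J., Tiuryn, J., Urzyczyn, P.:
\newblock The undecidability of the semi-unification problem.
\newblock Information and Computation \textbf{102} (1993) 83--101

\bibitem{KTU93b}
Kfoury, A.J., Tiuryn, J., Urzyczyn, P.:
\newblock Type reconstruction in the presence of polymorphic recursion.
\newblock ACM Transactions on Programming Languages and Systems \textbf{15}
  (1993) 290--311

\bibitem{KW94}
Kfoury, A.J., Wells, J.B.:
\newblock A direct algorithm for type inference in the rank-2 fragment of the
  second-order $\lambda$-calculus.
\newblock In: Proceedings of LFP'94. (1994) 196--207

\bibitem{Lei91}
Leivant, D.:
\newblock Finitely stratified polymorphism.
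\newblock Information and Computation \textbf{93} (1991) 93--113

\bibitem{Mit88}
Mitchell, J.C.:
\newblock Polymorphic type inference and containment.
\newblock Information and Computation \textbf{76} (1988) 211--249

\bibitem{OL96}
Odersky, M., L\"aufer, K.:
\newblock Putting type annotations to work.
\newblock In: Proceedings of POPL'96. (1996) 54--67

\bibitem{PVWS07}
Peyton~Jones, S., Vytiniotis, D., Weirich, S., Shields, M.:
\newblock Practical type inference for arbitrary-rank types.
\newblock Journal of Functional Programming \textbf{17} (2007) 1--82

\bibitem{Pfe93}
Pfenning, F.:
\newblock On the undecidability of partial polymorphic type reconstruction.
\newblock Fundamenta Informaticae \textbf{19} (1993) 185--199

\bibitem{PT21}
Pistone, P., Tranchini, L.:
\newblock What's decidable about (atomic) polymorphism?
\newblock In: Proceedings of FSCD'21. Volume 195 of LIPIcs. (2021)

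\bibitem{Rem05}
R\'emy, D.:
\newblock Simple, partial type-inference for System F based on
  type-containment.
\newblock In: Proceedings of ICFP'05. (2005) 130--143

\bibitem{Wel96}
Wells, J.B.:
\newblock Typability is undecidable for F+eta.
\newblock Technical report, Computer Science Department, Boston University
  (1996)

\bibitem{Wel99}
Wells, J.B.:
\newblock Typability and type checking in System F are equivalent and
  undecidable.
\newblock Annals of Pure and Applied Logic \textbf{98} (1999) 111--156

\end{thebibliography}

\end{document}
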